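\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\title[Flags and a pencil of conics]{The Chow quotient of the flag variety
of $\CC^4$ via a pencil of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof that the Chow quotient of the variety of
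complete flags in $\CC^4$ is a smooth rational weak Fano threefold of Picard
number $12$, by identifying it with a small resolution of the fiber square of a
pencil of conics. We also show that the quotient does not need to be normalized.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The orbits of a group acting on a projective variety seldom form a variety, but
the general ones do, and one may ask for a canonical compactification of their
parameter space. The Chow quotient, introduced by Kapranov, Sturmfels and
Zelevinsky (see \cite{KSZ,Kapranov}), provides one: it parametrizes the closures
of the general orbits together with their limits as algebraic cycles.

For the Grassmannian of lines, with the action of a maximal torus, Kapranov
identified this quotient with the moduli space of stable pointed rational curves
(cf. \cite{Kapranov}). For complete flag varieties much less is known. The case of
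$\CC^4$ is described by the following result of Barban, Occhetta and Sol\'a Conde
\cite[Theorem~1.1]{BOS}, of which we give a new proof:

\begin{theorem}\label{thm:main}
Let $H\subset\PGL(4)$ be the diagonal torus, acting on the variety $F$ of complete
flags in $\CC^4$. The normalized Chow quotient $X$ of $F$ by $H$ is a smooth
rational weak Fano threefold, and its Picard number is $12$.
\end{theorem}

The key point is that a general flag, up to the action of $H$, amounts to a conic
through four fixed points of the plane together with two points on it. If
$S\to\PP^1$ is the total space of this pencil of conics, we will show that
\[
X\ \simeq\ \text{the blowup of $S\times_{\PP^1}S$ along the diagonal.}
\]
This rests on two dimension counts (Lemmas \ref{lem:meets} and \ref{lem:dim}), and
does not require knowing what the limit cycles are. The fiber product is a complete
intersection in $\PP^1\times\PP^2\times\PP^2$ with three nodes, and the blowup is a
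small resolution, so the weak Fano property follows by adjunction. As a complement,
we prove that the Chow quotient is already normal (Proposition \ref{prop:normal}),
so the theorem also holds without the word ``normalized''.

The smoothness of $X$ was first proved by Corey and Olarte \cite[Theorem~1.3]{CO},
through a computer-assisted study of initial degenerations and of subdivisions of
the permutohedron. The proof in \cite{BOS} starts from the toric quotients of $24$
affine charts, relates them to $X$ by variation of GIT, resolves a group of Cremona
transformations of $\PP^3$, and then intersects $20$ boundary divisors; several
steps use a computer. That method is developed further in \cite{BS,OS}, and in
\cite{BBS} the Chow quotient of a complete flag variety is recovered from the small
modifications of one GIT quotient. We use no result from these papers.

Some of our ingredients, however, come from earlier work. Our model was suggested
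by \cite[Section~8.3]{BOS}, where contractions of $X$ onto $\PP^1$, $\PP^2$ and two
quintic del Pezzo surfaces are identified after the main theorem has been proved.
As in \cite{BOS}, we conclude by showing that a birational morphism is finite.
Moving a point of $\PP^3$ to $[1:1:1:1]$ is the idea behind Kapranov's visible
contours \cite[Section~3.1]{Kapranov}; it is applied to flags in \cite{CO},
following Hu. Lemma \ref{lem:conic} is essentially von Staudt's classical theorem
on tetrahedral line complexes (for these, see \cite[Section~10.3]{Dolgachev}).
Finally, the blowup of the diagonal in the fiber square of a family of nodal curves
is familiar from Knudsen's work \cite{Knudsen}.

\medskip
\noindent{\bf Outline.}
Section \ref{sec:prelim} fixes the notation and states the facts about cycles that
we need. In Section \ref{sec:action} we attach to a flag a conic, two points and a
line. In Section \ref{sec:chord} we construct the threefold parametrizing these
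data, and prove that it is smooth and isomorphic to $X$. The proof of Theorem
\ref{thm:main} is completed in Section \ref{sec:antican}. Section \ref{sec:normal}
contains the complement on normality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All varieties are complex, and $\PP(V)$ is the space of lines in a vector space $V$.
A smooth projective variety is \emph{weak Fano} if its anticanonical divisor is nef
and big. We index the coordinates of $\CC^4$ by $0,1,2,3$, write covectors in the
dual basis, and set $\one=(1,1,1,1)$. For $k=1,2,3$ we denote by $G_k$ the
Grassmannian of $k$-dimensional subspaces of $\CC^4$, and by $\pi_k:F\to G_k$ the
projection. Thus $G_1\simeq G_3\simeq\PP^3$, while $G_2$ is a smooth quadric
fourfold.

\subsection{Cycles and Chow quotients}\label{ssec:chow}

Let $M\subset\PP^N$ be a smooth projective variety. The effective cycles on $M$ of
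given dimension and degree form a reduced projective scheme; we denote by $\Chow(M)$
the disjoint union of these schemes, and by $|Z|$ the support of a cycle $Z$. We
will use two standard facts (see \cite[Chapter~4]{BM},
\cite[Section~0.1]{Kapranov}). If $Z_n\to Z$ in the Euclidean topology of
$\Chow(M)$, then:
\begin{itemize}
\item[(C1)] $|Z_n|\to|Z|$ in the Hausdorff metric; in particular, every point of
$|Z|$ is the limit of a sequence of points $z_n\in|Z_n|$;
\item[(C2)] $Z_n$ is homologous to $Z$ for $n\gg0$.
\end{itemize}

Fix any projective embedding of $F$. For a sufficiently small $H$-invariant dense
open subset $U\subset F$, the map $Hf\mapsto\ol{Hf}$ embeds the geometric quotient
$U/H$ into $\Chow(F)$.

\begin{definition}[{\cite[Section~0.1]{Kapranov}}]
The \emph{Chow quotient} $\ol X$ is the closure of $U/H$ in $\Chow(F)$. Its
normalization $X$ is the \emph{normalized Chow quotient}.
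\end{definition}

Shrinking $U$ does not change $\ol X$, and every cycle in $\ol X$ is a limit of
closures of orbits contained in $U$.

\subsection{A pencil of conics}\label{ssec:pencil}

Let $\Pi$ be the plane $\PP(\CC^4/\CC\one)$. The lines of $\Pi$ are parametrized by
$\Pi^\vee=\PP(\{u\in\CC^4\mid \sum u_i=0\})$. The quadratic forms
\[
Q_1(x)=(x_0-x_1)(x_2-x_3),\qquad Q_2(x)=(x_0-x_2)(x_1-x_3)
\]
define a pencil of conics
\[
C_t=\{t_2Q_1=t_1Q_2\}\subset\Pi,\qquad t=[t_1:t_2]\in\PP^1.
\]
Its base points are the classes of the four coordinate vectors, which are in general
position. Therefore
\[
S:=\{(t,x)\in\PP^1\times\Pi\mid x\in C_t\}
\]
is the blowup of $\Pi$ at four points, and is smooth. The exceptional curves are
disjoint sections of $S\to\PP^1$. This map has exactly three singular fibers, each of
them a pair of distinct lines.

\section{Invariants of the torus action on the complete flag}\label{sec:action}

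\begin{setup}\label{setup}
Given a flag $f=(V_1\subset V_2\subset V_3)\in F$, choose vectors $p,r$ and
covectors $q,s$ such that
\[
V_1=\langle p\rangle,\quad V_2=\langle p,r\rangle,\qquad
V_3^\perp=\langle q\rangle,\quad V_2^\perp=\langle q,s\rangle,
\]
and let $\ell_{ij}=p_ir_j-p_jr_i$ be the Pl\"ucker coordinates of $V_2$. We consider
three $H$-invariant open subsets of $F$:
\begin{gather*}
U_1=\{p_0p_1p_2p_3\neq0\},\qquad U_3=\{q_0q_1q_2q_3\neq0\},\\
U_2=\{(\ell_{01}\ell_{23},\,\ell_{02}\ell_{13})\neq(0,0)\},
\end{gather*}
and we set
\[
\begin{array}{ll}
t(f)=[\ell_{01}\ell_{23}:\ell_{02}\ell_{13}]\in\PP^1 & \text{for } f\in U_2,\\[3pt]
\xi(f)=[(r_i/p_i)_i]\in\Pi & \text{for } f\in U_1,\\[3pt]
\eta(f)=[(s_i/q_i)_i]\in\Pi & \text{for } f\in U_3,\\[3pt]
u(f)=[(p_iq_i)_i]\in\Pi^\vee & \text{for } f\in U_1\cup U_3.
\end{array}
\]
\end{setup}

The vector $(r_i/p_i)_i$ is not a multiple of $\one$, and another choice of $p,r$
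only rescales it and adds a multiple of $\one$; the same holds for $(s_i/q_i)_i$. A
diagonal matrix with entries $h_i$ multiplies $p_i,r_i$ by $h_i$, and $q_i,s_i$ by
$h_i^{-1}$. Hence we have well defined $H$-invariant morphisms
\[
\varphi_1=(\xi,u)\ \text{ on }U_1,\qquad \varphi_2=t\ \text{ on }U_2,\qquad
\varphi_3=(\eta,u)\ \text{ on }U_3.
\]

\begin{lemma}\label{lem:orbits}
Every nonempty fiber of $\varphi_1$ or $\varphi_3$ is a single $H$-orbit, of
dimension three.
\end{lemma}

\begin{proof}
The torus $H$ acts simply transitively on the points of $\PP^3$ with nonzero
coordinates. So every orbit in $U_1$ is free, and contains exactly one flag with
$V_1=\CC\one$. For this flag, $\xi$ is the point $V_2/\CC\one$ and $u$ is the line
$\PP(V_3/\CC\one)$, and these determine it. For $\varphi_3$, apply the same argument
to $V_3^\perp\subset V_2^\perp\subset V_1^\perp$.
\end{proof}

\begin{lemma}\label{lem:conic}
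For a general flag $f$, the points $\xi(f)$ and $\eta(f)$ are distinct, and both lie
on the line $u(f)$ and on the conic $C_{t(f)}$.
\end{lemma}

\begin{proof}
Write $\xi_i=r_i/p_i$, $\eta_i=s_i/q_i$, $u_i=p_iq_i$. Both points lie on the line,
since $\sum u_i\xi_i=\sum r_iq_i=0$ and $\sum u_i\eta_i=\sum p_is_i=0$.

From $\ell_{ij}=p_ip_j(\xi_j-\xi_i)$ we get
\[
(\ell_{01}\ell_{23},\,\ell_{02}\ell_{13})=p_0p_1p_2p_3\,\big(Q_1(\xi),Q_2(\xi)\big),
\]
so $\xi(f)\in C_{t(f)}$. Up to a common nonzero factor, the Pl\"ucker coordinates
$m_{ij}=q_iq_j(\eta_j-\eta_i)$ of $V_2^\perp$ equal $\sgn(i,j,k,l)\,\ell_{kl}$, where
$\{i,j,k,l\}=\{0,1,2,3\}$. Since $\sgn(i,j,k,l)=\sgn(k,l,i,j)$, we have
$[m_{01}m_{23}:m_{02}m_{13}]=t(f)$, and the same computation gives
$\eta(f)\in C_{t(f)}$.

Finally, the open condition $\xi(f)\neq\eta(f)$ holds for the flag given by
$p=\one$, $r=(0,1,2,3)$, $q=(1,-1,-1,1)$, $s=(1,-2,1,0)$, for which the two points
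are the classes of $(0,1,2,3)$ and $(1,2,-1,0)$.
\end{proof}

The next lemma will allow us to evaluate the invariants on limit cycles.

\begin{lemma}\label{lem:meets}
The set $\pi_k(F\setminus U_k)$ has dimension two, for $k=1,2,3$. The support of
every cycle $Z\in\ol X$ meets each $U_k$.
\end{lemma}

\begin{proof}
For $k=1,3$ the set is a union of four planes. For $k=2$ it is the intersection of
the divisors $\ell_{01}\ell_{23}=0$ and $\ell_{02}\ell_{13}=0$ of $G_2$, which have no
common component.

A point of $G_k$ with nonzero Pl\"ucker coordinates has trivial stabilizer in $H$.
So the image in $G_k$ of a general orbit closure has dimension three, and $\pi_{k*}$
does not kill its homology class. By (C2), $\pi_{k*}[Z]\neq0$ for every $Z\in\ol X$.
Hence $\pi_k(|Z|)$ has dimension three, and cannot be contained in
$\pi_k(F\setminus U_k)$.
\end{proof}

\section{The chord threefold}\label{sec:chord}

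Lemma \ref{lem:conic} attaches to a general flag a conic of the pencil, two points
on it, and the chord joining them. We now compactify the space of these data.

\begin{definition}\label{def:Y}
The \emph{chord threefold} $Y$ is the blowup of
\[
Y_0:=S\times_{\PP^1}S=\{(t,\xi,\eta)\in\PP^1\times\Pi\times\Pi\mid \xi,\eta\in C_t\}
\]
along the diagonal $\Delta=\{\xi=\eta\}\simeq S$.
\end{definition}

The following statement contains the smoothness assertion of Theorem \ref{thm:main}.
We prove it at the end of the section.

\begin{proposition}\label{prop:XisY}
There is a bijective birational morphism $\nu:Y\to\ol X$, which is the normalization
of $\ol X$. In particular $X\simeq Y$ is a smooth threefold.
\end{proposition}

\subsection{Smoothness}

\begin{lemma}\label{lem:smooth}
The variety $Y$ is a smooth irreducible threefold. The morphism $Y\to Y_0$ is an
isomorphism except over three points, one on each singular fiber of $Y_0\to\PP^1$,
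and over each of these its fiber is $\PP^1$.
\end{lemma}

\begin{proof}
If $S\to\PP^1$ is smooth at $x$ or at $x'$, then one of the projections $Y_0\to S$
is smooth at $(x,x')$, and hence so is $Y_0$. This leaves only the three points
$(x,x)$ with $x$ the node of a singular conic. Being a connected three-dimensional
complete intersection with finitely many singular points, $Y_0$ is normal and
irreducible. Away from the three points $\Delta$ is a Cartier divisor, so the blowup
is an isomorphism there.

Near a node, $S\to\PP^1$ is given in local analytic coordinates by $(a,b)\mapsto ab$,
so $Y_0$ has equation $ab=a'b'$. Setting $\alpha=a-a'$ and $\beta=b'-b$, we get
\[
Y_0=\{\alpha b=a'\beta\},\qquad \Delta=\{\alpha=\beta=0\}.
\]
The blowup is covered by the chart $\beta=\lambda\alpha$, $b=\lambda a'$, with
coordinates $(\alpha,a',\lambda)$, and the chart $\alpha=\mu\beta$, $a'=\mu b$, with
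coordinates $(\beta,b,\mu)$. Both are smooth, and the fiber over the origin is
$\PP^1$.
\end{proof}

\subsection{Flags with given invariants}

The ideal of $\Delta$ is generated by the three coordinates of $\xi\wedge\eta$, that
is, of the line through $\xi$ and $\eta$. So $Y$ is the closure of the graph of the
corresponding map:
\[
Y=\ol{\{(t,\xi,\eta,u)\mid \xi\neq\eta,\ \ \xi,\eta\in C_t\cap u\}}
\subset\PP^1\times\Pi\times\Pi\times\Pi^\vee.
\]
By Lemma \ref{lem:conic}, after shrinking $U$ we have a morphism
\[
\varphi=(t,\xi,\eta,u):U/H\longrightarrow Y.
\]
By Lemma \ref{lem:orbits} it is injective and $\dim U/H=3$, hence it is birational.

\begin{definition}
For $y=(t,\xi,\eta,u)\in Y$ we write $\pr_1(y)=(\xi,u)$, $\pr_2(y)=t$,
$\pr_3(y)=(\eta,u)$, and we define
\[
F_y:=\{f\in F\mid \varphi_k(f)=\pr_k(y)\text{ for every $k$ such that }f\in U_k\}.
\]
\end{definition}

This set is closed, since its complement is the union of the three open sets
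$\{f\in U_k\mid\varphi_k(f)\neq\pr_k(y)\}$.

\begin{lemma}\label{lem:dim}
For every $y\in Y$ we have $\dim F_y\leq3$.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of $F_y$. If $W$ meets $U_k$, with $k=1$ or $3$,
then its dense subset $W\cap U_k$ lies in a fiber of $\varphi_k$, and $\dim W\leq3$ by
Lemma \ref{lem:orbits}.

Otherwise there are indices $i,j$, possibly equal, such that $W$ is contained in
\[
F_{ij}:=\{f\in F\mid p_i=q_j=0\}.
\]
Forgetting $V_2$ makes $F_{ij}$ a $\PP^1$-bundle over the hypersurface
$\sum_{l\neq i,j}p_lq_l=0$ of $\PP^2\times\PP^2$. This bilinear form has rank at least
two, so $F_{ij}$ is irreducible of dimension four. It is then enough to show that
$F_{ij}\not\subset F_y$.

Every $V_2\in G_2$ contains a nonzero vector with $p_i=0$, and is annihilated by a
nonzero covector with $q_j=0$. In other words, $\pi_2(F_{ij})=G_2$. Hence $\varphi_2$
is not constant on $F_{ij}\cap U_2$, whereas it is constant on $F_y\cap U_2$.
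\end{proof}

\subsection{Identification with the Chow quotient}

\begin{proof}[Proof of Proposition \ref{prop:XisY}]
Let $\Gamma\subset\ol X\times Y$ be the closure of the graph of $\varphi:U/H\to Y$.
Its projections to $\ol X$ and to $Y$ are projective and birational. We claim that
\begin{equation}\label{eq:supp}
|Z|\subset F_y\qquad\text{for every }(Z,y)\in\Gamma.
\end{equation}
Indeed, $(Z,y)$ is the limit of a sequence $(\ol{Hf_n},y_n)$, with $f_n\in U$ and
$y_n=\varphi(Hf_n)$. By (C1), a point $z\in|Z|\cap U_k$ is a limit of points
$z_n\in\ol{Hf_n}$, which belong to $U_k$ for $n\gg0$. As $\varphi_k$ is invariant and
continuous, $\varphi_k(z_n)=\pr_k(y_n)$, and in the limit $\varphi_k(z)=\pr_k(y)$.

\emph{The projection $\Gamma\to\ol X$ is injective.} Let $(Z,y)\in\Gamma$. By Lemma
\ref{lem:meets}, for each $k$ there is a point $z\in|Z|\cap U_k$, and
$\pr_k(y)=\varphi_k(z)$ by (\ref{eq:supp}). So $Z$ determines $y$.

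\emph{The projection $\Gamma\to Y$ has finite fibers.} Fix $y\in Y$. If
$(Z,y)\in\Gamma$ then, by (\ref{eq:supp}) and Lemma \ref{lem:dim}, the components of
the three-dimensional cycle $Z$ are among the finitely many components of $F_y$.
Their multiplicities are bounded by the degree of $Z$, which is fixed.

Thus both projections are finite and birational. Since $Y$ is smooth (Lemma
\ref{lem:smooth}), $\Gamma\to Y$ is an isomorphism. Then
$\nu:Y\simeq\Gamma\to\ol X$ is a bijective, finite, birational morphism from a normal
variety, so it is the normalization.
\end{proof}

\section{Picard number and anticanonical divisor of the chord threefold}
\label{sec:antican}

In view of Proposition \ref{prop:XisY}, the two statements of this section complete
the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:picard}
The threefold $Y$ is rational, of Picard number $12$.
\end{proposition}

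\begin{proof}
Let $B\subset\PP^1$ be the complement of the three points with singular conic, and
let $Y_B\subset Y$ be its inverse image. Over $B$ the surface $S$ is a $\PP^1$-bundle
with at least three disjoint sections, hence a product. By Lemma \ref{lem:smooth},
\[
Y_B\simeq B\times\PP^1\times\PP^1,
\]
so $Y$ is rational. Each of the three remaining fibers $C_t\times C_t$ of
$Y_0\to\PP^1$ has four components, and $Y\to Y_0$ contracts no divisor. Hence
$Y\setminus Y_B$ consists of $12$ prime divisors, and we have an exact sequence
\[
0\to\cO(Y_B)^*/\CC^*\to\ZZ^{12}\to\Pic(Y)\to\Pic(Y_B)\to0.
\]
Here $\cO(Y_B)^*/\CC^*=\cO(B)^*/\CC^*\simeq\ZZ^2$ and $\Pic(Y_B)\simeq\ZZ^2$. So
$\Pic(Y)$ is finitely generated, of rank $12-2+2=12$, and this is the Picard number.
\end{proof}

\begin{proposition}\label{prop:weakFano}
The divisor $-K_Y$ is globally generated and $(-K_Y)^3=12$. In particular $Y$ is weak
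Fano.
\end{proposition}

\begin{proof}
Let $A,L,L'$ be the hyperplane classes of the three factors of
$\PP^1\times\Pi\times\Pi$. The variety $Y_0$ is the complete intersection of two
divisors of classes $A+2L$ and $A+2L'$. By adjunction, $-K_{Y_0}$ is the restriction
of
\[
(2A+3L+3L')-(A+2L)-(A+2L')=L+L'.
\]
Since $Y\to Y_0$ is an isomorphism in codimension one, $-K_Y$ is the pullback of
$L+L'$. It is therefore globally generated, hence nef, and it is big because
\[
(-K_Y)^3=(L+L')^3(A+2L)(A+2L')=2A\,(L+L')^4=12.\qedhere
\]
\end{proof}

\begin{remark}
The morphism $Y\to\Pi\times\Pi$ is birational onto the divisor
$Q_1(\xi)Q_2(\eta)=Q_2(\xi)Q_1(\eta)$. It contracts exactly $19$ curves: the three of
Lemma \ref{lem:smooth}, and one over each of the $16$ ordered pairs of base points of
the pencil. This agrees with the number of curves of anticanonical degree zero found
in \cite[Section~8.1]{BOS}.
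\end{remark}

\section{Normality of the Chow quotient}\label{sec:normal}

We finish with a complement, which was not needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:normal}
The morphism $\nu:Y\to\ol X$ is an isomorphism.
\end{proposition}

The inverse of $\nu$ is computed by evaluating the maps $\varphi_k$ at points of a
cycle. We will show that these points can be chosen holomorphically.

\begin{lemma}\label{lem:multone}
For $k=1,2,3$, every $Z\in\ol X$ has a component of multiplicity one that meets $U_k$.
\end{lemma}

\begin{proof}
It suffices to show that the cycle $\pi_{k*}Z$ is nonzero and reduced. Then some
component of $Z$ of multiplicity one has three-dimensional image, and it meets $U_k$
by the first part of Lemma \ref{lem:meets}. For $k=1,3$, a general orbit closure maps
birationally onto $G_k$, so $\pi_{k*}Z=G_k$ by (C2).

For $k=2$, consider the $H$-invariant divisors
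$D_t=\{t_2\ell_{01}\ell_{23}=t_1\ell_{02}\ell_{13}\}$ of $G_2$. As $\Pic(G_2)$ is
generated by the hyperplane class, a divisor $D_t$ that is not prime is a sum of two
hyperplane sections. These are $H$-invariant, because $H$ is connected, and comparing
weights gives $D_t=\{\ell_{ij}\ell_{lm}=0\}$ with $\{i,j,l,m\}=\{0,1,2,3\}$. So every
$D_t$ is reduced, and the general one is prime. Since a general point of $G_2$ has
trivial stabilizer, a general orbit closure maps birationally onto some $D_t$.

Now write $Z$ as a limit of general orbit closures $Z_n$, with
$\pi_{2*}Z_n=D_{t(n)}$; we may assume that $t(n)$ converges to some $t\in\PP^1$.
Applying (C1) to $Z_n\to Z$ and to $D_{t(n)}\to D_t$ gives $\pi_2(|Z|)=|D_t|$, so
$\pi_{2*}Z-D_t$ is effective. By (C2) it is homologous to zero, hence it is zero.
\end{proof}

\begin{lemma}\label{lem:section}
For every $Z\in\ol X$ and $k=1,2,3$, there is a holomorphic map $\sigma_k$ from a
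neighborhood of $Z$ in $\ol X$ to $U_k$ such that $\sigma_k(Z')\in|Z'|$ for all $Z'$.
\end{lemma}

\begin{proof}
The homogeneous coordinates of a three-dimensional cycle $Z'$ of $F\subset\PP^N$ are
the coefficients of its Chow form $R_{Z'}(h_0,h_1,h_2,h_3)$, a polynomial in four
linear forms on $\CC^{N+1}$ (see \cite[Chapters~3 and~4]{GKZ}). It is multiplicative
in $Z'$. For a subvariety of degree $d$ it has degree $d$ in each $h_i$, and vanishes
exactly when the $h_i$ have a common zero on the subvariety. Near $Z$ we scale
$R_{Z'}$ so that its coefficients are regular functions of $Z'\in\ol X$.

Fix general $h_1,h_2,h_3$, let $\Lambda$ be their common zero set, and put
$P_{Z'}(h)=R_{Z'}(h,h_1,h_2,h_3)$. For $Z'$ near $Z$ this polynomial is not zero. So
$\Lambda\cap|Z'|$ is finite and, up to a scalar, $P_{Z'}$ is a product of powers of the
linear forms $h\mapsto h(z')$, with $z'\in\Lambda\cap|Z'|$.

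Let $W$ be the component given by Lemma \ref{lem:multone}. By generality, $\Lambda$
meets $W$ in $\deg W$ distinct points, which lie in $U_k$ and on no other component of
$Z$. If $z$ is one of them, then $h(z)$ is a simple factor of $P_Z$. Choose a linear
form $g$ vanishing at $z$ and at no other point of $\Lambda\cap|Z|$, and a linear form
$g'$ with $g'(z)\neq0$. Then $\lambda=0$ is a simple root of $P_Z(g+\lambda g')$. A
simple root of a polynomial depends holomorphically on the coefficients, so it extends
to a simple root $\lambda(Z')$ of $P_{Z'}(g+\lambda g')$, holomorphic in $Z'$.

Exactly one linear factor $h\mapsto h(z')$ of $P_{Z'}$ vanishes at $g+\lambda(Z')g'$,
and it is simple. Hence the differential of $P_{Z'}$ at this point is a nonzero vector
of $\CC^{N+1}$ representing $z'$. This shows that $\sigma_k(Z'):=z'$ is holomorphic in
$Z'$. Since $\sigma_k(Z)=z$, it takes values in $U_k$ near $Z$.
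\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
By (\ref{eq:supp}), near any point of $\ol X$ we have
$\pr_k\circ\,\nu^{-1}=\varphi_k\circ\sigma_k$ for $k=1,2,3$. So the inverse of the
bijection $\nu$ is holomorphic. It follows that $\ol X$ is smooth, and its
normalization $\nu$ is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS}
L.~Barban, M.~Bianco and L.~E. Sol\'a Conde,
\emph{Maximal geometric quotients of flag varieties}, arXiv:2610.37163.

\bibitem{BOS}
L.~Barban, G.~Occhetta and L.~E. Sol\'a Conde,
\emph{Quotients of flag varieties and their birational geometry}, arXiv:2509.05063.

\bibitem{BM}
D.~Barlet and J.~Magn\'usson,
\emph{Complex analytic cycles I}, Grundlehren Math. Wiss. 356, Springer, 2019.

\bibitem{BS}
M.~Bianco and L.~E. Sol\'a Conde,
\emph{Singular del Pezzo surfaces and isotropic flag varieties}, arXiv:2601.08704.

\bibitem{CO}
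D.~Corey and J.~A. Olarte,
\emph{Initial degenerations of flag varieties}, arXiv:2207.08094.

\bibitem{Dolgachev}
I.~V. Dolgachev,
\emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem{Kapranov}
M.~M. Kapranov,
\emph{Chow quotients of Grassmannians. I}, in: I.~M. Gelfand Seminar,
Adv. Soviet Math. 16, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem{KSZ}
M.~M. Kapranov, B.~Sturmfels and A.~V. Zelevinsky,
\emph{Quotients of toric varieties}, Math. Ann. 290 (1991), 643--655.

\bibitem{Knudsen}
F.~F. Knudsen,
\emph{The projectivity of the moduli space of stable curves, II: the stacks
$M_{g,n}$}, Math. Scand. 52 (1983), 161--199.

\bibitem{OS}
G.~Occhetta and L.~E. Sol\'a Conde,
\emph{A two-step approach to Chow quotients}, arXiv:2605.05943.

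\end{thebibliography}

\end{document}
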